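\documentclass[pra,aps,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\bsg}{\boldsymbol{\sigma}}
\newcommand{\bro}{\boldsymbol{\rho}}
\newcommand{\pen}{\openone}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal uncertainty relations for the Pauli bases of two and more qubits in terms of the R\'{e}nyi entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the R\'{e}nyi $\alpha$-entropies of five mutually unbiased bases in dimension four add up to at least $7\ln2$ for all $\alpha\in(0;4/3]$. Equality holds for exactly forty states, and the bound fails for $\alpha\geq3/2$. Even for the Shannon entropy, this constant was previously known only from numerical minimization. For $\alpha\in(0;1]$, we find the optimal bound for arbitrary weights of the five bases. Both results rest on a sum-of-squares identity for the Pauli mean values of a pure two-qubit state. For any number of qubits and $\alpha\in(0;1]$, we also obtain the exact minimum of the entropy averaged over all stabilizer bases, together with its minimizers. For one qubit, this is the known relation for the three Pauli observables.
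\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

An entropic uncertainty relation bounds from below the total entropy of several measurements made on copies of one state \cite{deutsch,maass}. Such relations and their cryptographic uses are reviewed in Ref. \cite{cbtw}. For two mutually unbiased bases, the Shannon-entropy bound of Maassen and Uffink \cite{maass} is optimal. For more bases, the exact constant is known in few cases. The basic one is formed by the three Pauli observables of a qubit, whose Shannon entropies add up to at least $2\ln2$ \cite{jsan93}. Rastegin \cite{rast} stated this bound for the R\'{e}nyi entropies of order $\alpha\in(0;1]$ and showed that only eigenstates of the three observables reach it. That paper also gives a tight upper bound for pure states.

For two qubits, the Pauli observables split into five commuting triples with mutually unbiased eigenbases. Bounds for complete sets of such bases are usually derived from the sum of squared probabilities \cite{ivan92,jsan95,molm09}. In dimension four, the best of them is $2+3\log_{2}3\approx6.755$ bits \cite{jsan95}. Riccardi, Macchiavello and Maccone \cite{rmm17} found numerically that the minimum is $7$ bits for five bases and $5$ bits for four. In a recent study of this dimension, Scacchetti \cite{scac} records that the value $7$ is still known only numerically, and includes it in his Conjecture 5.3. For $n$ qubits, lower bounds on the entropy averaged over all stabilizer bases were derived by Kueng, Zhu and Gross \cite{kzg}. To our knowledge, the exact minimum has not been determined.

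In this work, we extend the uncertainty relation of Ref. \cite{rast} to more qubits, to arbitrary weights, and to orders beyond one. In particular, we prove the two values found in Ref. \cite{rmm17}. Notation is fixed in Sect. \ref{sec2}. Section \ref{sec3} contains a quartic relation between the five bases, which supplies the information missing from the sum of squared probabilities. Optimal weighted bounds for $\alpha\in(0;1]$ are derived in Sect. \ref{sec4}. In Sect. \ref{sec5}, the bound $7\ln2$ is extended to $\alpha\leq4/3$ and all cases of equality are found. Section \ref{sec6} treats $n$ qubits, and Sect. \ref{sec7} summarizes the results.

\section{Preliminaries}\label{sec2}

For a probability distribution $p$ and $0<\alpha\neq1$, we put
\begin{equation}
\Phi_{\alpha}(p)=\sum\nolimits_{j}p_{j}^{\alpha}\,,\qquad
R_{\alpha}(p)=\frac{\ln\Phi_{\alpha}(p)}{1-\alpha}\,.
\end{equation}
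The Shannon entropy is the limiting case $R_{1}$, and it is concave. The entropy $R_{\alpha}$ does not increase with $\alpha$. It is independent of $\alpha$ when $p$ is uniform on its support. We write $R_{\alpha}(\cb|\bro)$ for the entropy of the measurement of a state $\bro$ in a basis $\cb$.

The binary distribution $(1\pm x)/2$ has Shannon entropy $\bigl(1-\delta(x)\bigr)\ln2$, where
\begin{equation}
\delta(x)=\frac{1}{\ln2}\sum_{j=1}^{\infty}\frac{x^{2j}}{2j(2j-1)}\,.
\end{equation}
The coefficients are positive and add up to $\delta(1)=1$. The first of them is $1/(2\ln2)<13/18$. Hence, for $|x|\leq1$,
\begin{equation}
\delta(x)\leq\frac{13x^{2}+5x^{4}}{18}\leq x^{2}\,, \label{del}
\end{equation}
and $\delta(x)=x^{2}$ only for $x\in\{0,\pm1\}$.

Let $\bsg_{1},\bsg_{2},\bsg_{3}$ be the Pauli matrices. A two-qubit state is determined by the mean values
\begin{equation}
u_{i}=\langle\bsg_{i}\otimes\pen\rangle\,,\qquad
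v_{j}=\langle\pen\otimes\bsg_{j}\rangle\,,\qquad
t_{ij}=\langle\bsg_{i}\otimes\bsg_{j}\rangle\,.
\end{equation}
We arrange them in five triples $(x_{k},y_{k},z_{k})$, namely
\begin{equation}
(u_{i},v_{i},t_{ii})\quad(i=1,2,3)\,,\qquad
(t_{12},t_{23},-t_{31})\,,\qquad
(t_{21},t_{32},-t_{13})\,. \label{five}
\end{equation}
In each triple, the first two observables commute and the third is their product. The joint eigenbases $\cb_{1},\ldots,\cb_{5}$ are mutually unbiased. By Ref. \cite{bwb}, five mutually unbiased bases in $\mathbb{C}^{4}$ are unique up to unitary maps, complex conjugation, phases and relabeling, and any four such bases extend to five. Our results therefore hold for every such set.

For a basis with triple $(x,y,z)$, the four probabilities are
\begin{equation}
p=\frac{1+g}{4}\,,\qquad g=\epsilon x+\epsilon' y+\epsilon\epsilon' z\,,\qquad \epsilon,\epsilon'=\pm1\,. \label{prob}
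\end{equation}
Every distribution on four points has this form. Permuting $x,y,z$, or reversing two of their signs, only permutes the probabilities. We use the invariants
\begin{equation}
s=x^{2}+y^{2}+z^{2}\,,\qquad w=xyz\,,\qquad m=x^{2}y^{2}+y^{2}z^{2}+z^{2}x^{2}\,,\qquad \Delta=m-3w\,.
\end{equation}
With a bar denoting the arithmetic mean over the four outcomes, we have $\overline{g}=0$ and
\begin{equation}
\overline{g^{2}}=s\,,\quad \overline{g^{3}}=6w\,,\quad \overline{g^{4}}=s^{2}+4m\,,\quad
\overline{g^{5}}=20sw\,,\quad \overline{g^{6}}=s^{3}+12sm+48w^{2}\,. \label{mom}
\end{equation}
We also need the inequalities
\begin{equation}
4m\leq(1-s)^{2}+8w\,,\qquad m^{2}\geq3sw^{2}\,,\qquad |w|\leq(s/3)^{3/2}\,. \label{cons}
\end{equation}
The first says that the product of the four numbers $1+g$ is nonnegative. The other two are the standard inequalities between symmetric means of $x^{2},y^{2},z^{2}$. If $w<0$, one of the values of $g$ is $-|x|-|y|-|z|$. Thus,
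\begin{equation}
w<0\quad\Longrightarrow\quad |x|+|y|+|z|\leq1\,,\quad s<1\,. \label{neg}
\end{equation}
Finally, for a pure state the five bases obey
\begin{equation}
\sum\nolimits_{k=1}^{5}s_{k}=4\,\Tr(\bro^{2})-1=3\,. \label{sum2}
\end{equation}

\section{A quartic relation between the five bases}\label{sec3}

In this section, we use two known pictures of a qubit pair. The first comes from the isomorphism $su(4)\cong so(6)$ \cite{havel}. The second labels the Pauli observables by edges of the complete graph on six vertices \cite{planat}. Let $U_{ij}=\sum_{l}\varepsilon_{ijl}u_{l}$, $V_{ij}=\sum_{l}\varepsilon_{ijl}v_{l}$, $T=(t_{ij})$, and
\begin{equation}
J=\begin{pmatrix} U & T\\ -T^{\mathsf T} & V\end{pmatrix}.
\end{equation}
This real $6\times6$ matrix is antisymmetric. Up to sign, the entry $J_{ab}$ is the mean value of one Pauli observable, which we attach to the edge $ab$. Two distinct observables commute exactly when their edges are disjoint. Commuting triples are thus the fifteen perfect matchings. The five triples (\ref{five}) form a family $\cf$ of matchings that covers every edge once.

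The Pfaffian of $J$ is $\Pf J=u^{\mathsf T}Tv-\det T$. Comparison with (\ref{five}) shows that its term belonging to the $k$th member of $\cf$ is $w_{k}$, sign included. For a pure state,
\begin{equation}
JJ^{\mathsf T}=\pen\,,\qquad \Pf J=1\,. \label{orth}
\end{equation}
Indeed, local unitaries conjugate $J$ by elements of $SO(3)\times SO(3)$. It therefore suffices to take the Schmidt form $\cos\vartheta|00\rangle+\sin\vartheta|11\rangle$. There $u=v=(0,0,\cos2\vartheta)$ and $T=\mathrm{diag}(\sin2\vartheta,-\sin2\vartheta,1)$, so that (\ref{orth}) is immediate.

\begin{lemma}\label{lem1}
For each edge $ab$, let $\{ab,cd,ef\}$ be the member of $\cf$ containing it. For every pure two-qubit state,
\begin{equation}
\sum_{k=1}^{5}\Delta_{k}=-\frac{1}{2}\sum_{a<b}\bigl(J_{ac}J_{cb}+J_{ad}J_{db}\bigr)^{2}\leq0\,. \label{sos}
\end{equation}
\end{lemma}

{\bf Proof.} To a quadrilateral with successive vertices $a,b,c,d$, we assign the product $[abcd]=J_{ab}J_{bc}J_{cd}J_{da}$. It depends neither on the starting vertex nor on the orientation. Call a quadrilateral good if its two diagonals lie in different members of $\cf$. Let $\Gamma$ be the sum of the products of all good quadrilaterals. We evaluate $\Gamma$ in two ways.

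By (\ref{orth}), we have $\partial\,\Pf J/\partial J_{ab}=(J^{-1})_{ba}\,\Pf J=J_{ab}$. Explicitly,
\begin{equation}
J_{ab}=\pm\bigl(J_{cd}J_{ef}-J_{ce}J_{df}+J_{cf}J_{de}\bigr)\,.
\end{equation}
Let $\{ab,cd,ef\}$ be the $k$th member of $\cf$, and put $\pi_{ab}=\pm J_{cd}J_{ef}$ with the same sign. Then $\pi_{ab}J_{ab}=w_{k}$, and the three numbers $\pi_{ab}^{2}$ of this matching add up to $m_{k}$. Moreover,
\begin{equation}
\pi_{ab}(\pi_{ab}-J_{ab})=J_{cd}J_{ef}\bigl(J_{ce}J_{df}-J_{cf}J_{de}\bigr)=[cdfe]+[cdef]\,. \label{cyc}
\end{equation}
The remaining quadrilateral on $\{c,d,e,f\}$ has diagonals $cd$ and $ef$, so it is not good. The two in (\ref{cyc}) are good, because only one member of $\cf$ contains $ab$. Summing (\ref{cyc}) over all edges gives $\sum_{k}\Delta_{k}=\Gamma$.

Next, fix $ab$ and put $\nu_{l}=J_{al}J_{lb}$. Orthogonality gives $\nu_{c}+\nu_{d}+\nu_{e}+\nu_{f}=0$. The product $\nu_{l}\nu_{l'}=[a\,l\,b\,l']$ belongs to the quadrilateral with diagonals $ab$ and $ll'$. Hence
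\begin{equation}
-(\nu_{c}+\nu_{d})^{2}=(\nu_{c}+\nu_{d})(\nu_{e}+\nu_{f})
\end{equation}
is the sum over the four good quadrilaterals with diagonal $ab$. Each quadrilateral has two diagonals, so the sum over all edges is $2\Gamma$. This proves (\ref{sos}). $\blacksquare$

Let us describe the states that will saturate our bounds. Two disjoint edges determine a matching. Therefore, each of the ten matchings outside $\cf$ meets three different members of $\cf$. Every choice of three members occurs. To see this, note that the other two members form a hexagon. Its three main diagonals form a matching. This matching is not in $\cf$, since otherwise the last two members would have to cover two disjoint triangles.

The ten corresponding commuting triples have forty joint eigenvectors, which we call {\it transversal states}. In such a state, three Pauli mean values are $\pm1$ and the rest vanish. Three bases then give the distribution $(1/2,1/2,0,0)$ up to order, and two bases give the uniform one. For every $\alpha$, the five entropies are a permutation of $(1,1,1,2,2)\ln2$. For a vector of one of the bases, they are a permutation of $(0,2,2,2,2)\ln2$.

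\section{Tight weighted bounds for $\alpha\in(0;1]$}\label{sec4}

In this section, we work with the entropy deficit in bits, $D=2-R_{1}(p)/\ln2$. The aim is to bound it by a combination of $s$ and $\Delta$, whose sums over the five bases are controlled by (\ref{sum2}) and (\ref{sos}).

\begin{lemma}\label{lem2}
Every distribution on four points satisfies
\begin{equation}
D\leq s+\tfrac{5}{9}\Delta\,. \label{da}
\end{equation}
If $w\geq0$, it also satisfies
\begin{equation}
2D\leq1+s+\tfrac{5}{9}\Delta\,. \label{db}
\end{equation}
\end{lemma}

{\bf Proof.} We may assume $|x|\leq|y|\leq|z|$. If $|x|=1$, the distribution is deterministic, with $D=2$, $s=3$, $\Delta=0$, and both claims hold. Let $|x|<1$. The chain rule and (\ref{del}) give
\begin{equation}
D=\delta(x)+\sum_{\pm}\frac{1\pm x}{2}\,\delta\Bigl(\frac{y\pm z}{1\pm x}\Bigr)\leq\delta(x)+N\,,\qquad
N=\frac{y^{2}+z^{2}-2w}{1-x^{2}}\,.
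\end{equation}
Here $N\leq1$, since it is an average of squares of numbers in $[-1;1]$. We have $s=x^{2}+(1-x^{2})N+2w$. Hence (\ref{da}) and (\ref{db}) follow, respectively, from nonnegativity of
\begin{align}
\Psi_{1}&=x^{2}-\delta(x)-x^{2}N+\tfrac{1}{3}w+\tfrac{5}{9}m\,,\\
\Psi_{2}&=(1+x^{2})(1-N)-2\delta(x)+\tfrac{1}{3}w+\tfrac{5}{9}m\,.
\end{align}

{\it The quantity $\Psi_{1}$ for $w\geq0$.} We may take $0\leq x\leq y\leq z\leq1$. Then $2w\geq x^{2}(y^{2}+z^{2})$, whence $N\leq y^{2}+z^{2}$. Also, $2m\geq3x^{2}(y^{2}+z^{2})$. Therefore
\begin{equation}
\tfrac{1}{3}w+\tfrac{5}{9}m\geq\bigl(\tfrac{1}{6}+\tfrac{5}{6}\bigr)x^{2}(y^{2}+z^{2})\geq x^{2}N\,,
\end{equation}
and $\Psi_{1}\geq0$ by (\ref{del}).

{\it The quantity $\Psi_{2}$ for $w\geq0$.} Put $r=\sqrt{y^{2}+z^{2}-x^{2}}\geq x$. From $(y^{2}-x^{2})(z^{2}-x^{2})\geq0$, we get $yz\geq xr$. Thus $w\geq x^{2}r$ and $m\geq x^{2}(2r^{2}+x^{2})$. Together with (\ref{del}), this gives
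\begin{equation}
\tfrac{1}{3}w+\tfrac{5}{9}m-2\delta(x)\geq-\tfrac{1}{9}\,x^{2}(1-r)(13+10r)\,. \label{loss}
\end{equation}
For $r\geq1$, we conclude that $\Psi_{2}\geq0$. For $r<1$, we have
\begin{equation}
(1-x^{2})(1-N)=1-s+2w\geq(1-r)(1+r-2x^{2})\geq(1-r)(1-x)(1+2x)\,.
\end{equation}
Since $(1+x^{2})(1+2x)-3x^{2}(1+x)=(1-x)(1+3x+x^{2})\geq0$, it follows that $(1+x^{2})(1-N)\geq3x^{2}(1-r)$. This compensates the right-hand side of (\ref{loss}), because $13+10r<27$.

{\it The quantity $\Psi_{1}$ for $w<0$.} Put $\xi=|x|$, $\eta=|y|+|z|$ and $\tau=|yz|/\xi$. By (\ref{neg}), we have $0<\xi\leq1/3$ and $\eta\leq1-\xi$. From $(|y|-\xi)(|z|-\xi)\geq0$, we also have $\eta\leq\tau+\xi$. The ratio $\delta(\xi)/\xi^{2}$ increases, so that
\begin{equation}
1-\delta(\xi)/\xi^{2}\geq1-9\,\delta(1/3)=9\log_{2}3-14>0.264\,.
\end{equation}
Substituting $w=-\xi^{2}\tau$ and $m=\xi^{2}(\eta^{2}-2\xi\tau+\tau^{2})$, we obtain $\Psi_{1}/\xi^{2}>0.264+G(\tau)$, where
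\begin{equation}
G(\tau)=\tfrac{5}{9}\tau^{2}-\kappa\tau-\mu\bigl(\min\{1-\xi,\tau+\xi\}\bigr)^{2}\,,\qquad
\kappa=\frac{1}{3}+\frac{10\xi}{9}-\frac{2\xi}{1+\xi}\,,\qquad
\mu=\frac{1}{1-\xi^{2}}-\frac{5}{9}\,.
\end{equation}
Note that $\mu\geq4/9$, $\kappa\leq1/3$ and $\kappa+2\xi\mu\geq1/3$. For $0\leq\tau<1-2\xi$, we have $G'=2(5/9-\mu)\tau-\kappa-2\xi\mu\leq2/9-1/3<0$. For $\tau>1-2\xi$, we have $G'=10\tau/9-\kappa\geq10/27-1/3>0$. Consequently,
\begin{equation}
G(\tau)\geq G(1-2\xi)=-\frac{2+25\xi^{2}-45\xi^{3}}{9(1+\xi)}\geq-\frac{2+7\xi/2}{9(1+\xi)}\geq-\frac{19}{72}\,,
\end{equation}
where we used $25\xi-45\xi^{2}\leq125/36<7/2$. As $19/72<0.264$, the proof is complete. $\blacksquare$

\begin{theorem}\label{thm1}
Let $\cb_{1},\ldots,\cb_{5}$ be mutually unbiased bases in $\mathbb{C}^{4}$, taken in any order, and let $\omega_{1}\geq\cdots\geq\omega_{5}\geq0$. For all $\alpha\in(0;1]$,
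\begin{equation}
\min_{\bro}\,\sum_{k=1}^{5}\omega_{k}R_{\alpha}(\cb_{k}|\bro)=
\Bigl(2\sum_{k=1}^{5}\omega_{k}-\max\{2\omega_{1},\,\omega_{1}+\omega_{2}+\omega_{3}\}\Bigr)\ln2\,. \label{wgt}
\end{equation}
\end{theorem}

{\bf Proof.} The right-hand side is reached either with a vector of $\cb_{1}$ or with a transversal state having entropy $\ln2$ in $\cb_{1},\cb_{2},\cb_{3}$. For the lower bound, monotonicity in $\alpha$ and concavity of $R_{1}$ allow us to take $\alpha=1$ and a pure state. Let $S=\sum_{k}D_{k}$. We claim that
\begin{equation}
S\leq3\,,\qquad D_{1}+S\leq4\,,\qquad D_{1}+D_{2}\leq2\,. \label{three}
\end{equation}
The first inequality follows by summing (\ref{da}) and applying (\ref{sum2}) and (\ref{sos}). It implies the second when $D_{1}\leq1$. Suppose that $D_{1}>1$. The inequality $R_{1}\geq R_{2}$ reads $D_{1}\leq\log_{2}(1+s_{1})$, so that $s_{1}>1$ and $w_{1}\geq0$ by (\ref{neg}). We then sum (\ref{db}) for $\cb_{1}$ and (\ref{da}) for the other bases, which gives $D_{1}+S\leq4$. The third inequality is the Maassen--Uffink relation $R_{1}(\cb_{1}|\bro)+R_{1}(\cb_{2}|\bro)\geq2\ln2$ \cite{maass}.

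Since $D_{k}\geq0$, the sum $\sum_{k}\omega_{k}D_{k}$ does not exceed $W=\omega_{1}D_{1}+\omega_{2}D_{2}+\omega_{3}(D_{3}+D_{4}+D_{5})$. If $\omega_{1}\leq\omega_{2}+\omega_{3}$, then (\ref{three}) gives
\begin{equation}
W=(\omega_{1}-\omega_{2})(D_{1}+S)+(\omega_{2}-\omega_{3})(D_{1}+D_{2})+(\omega_{2}+\omega_{3}-\omega_{1})S\leq\omega_{1}+\omega_{2}+\omega_{3}\,.
\end{equation}
Otherwise, (\ref{three}) and $D_{1}\leq2$ give
\begin{equation}
W=\omega_{3}(D_{1}+S)+(\omega_{2}-\omega_{3})(D_{1}+D_{2})+(\omega_{1}-\omega_{2}-\omega_{3})D_{1}\leq2\omega_{1}\,.
\end{equation}
Together, these bounds prove (\ref{wgt}). $\blacksquare$

Unit weights on five and on four bases give $7\ln2$ and $5\ln2$, the values found numerically in Ref. \cite{rmm17}. Theorem \ref{thm1} contains all state-independent linear lower bounds with nonnegative weights for these measurements. Geometrically, the lower convex envelope of the attainable entropy vectors is spanned by fifteen points, the permutations of $(0,2,2,2,2)\ln2$ and $(1,1,1,2,2)\ln2$.

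\section{Tight bound and conditions for equality for $\alpha\in(0;4/3]$}\label{sec5}

We now pass to orders larger than one. The chain rule is replaced by Hermite interpolation, a method applied to entropies of symmetric measurements in Ref. \cite{ss16}. All decimals below are roundings of explicit constants.

\begin{lemma}\label{lem3}
Every distribution on four points satisfies
\begin{equation}
R_{4/3}(p)\geq(2-s)\ln2-\tfrac{3}{7}\Delta\,. \label{r43}
\end{equation}
Equality holds if and only if $p$ is uniform on four points or on two points.
\end{lemma}

{\bf Proof.} The two named cases are $s=0$ and $(s,m)=(1,0)$, and both give equality. Put
\begin{equation}
f(g)=(1+g)^{4/3}\,,\qquad \theta=2^{1/3}\,,\qquad \gamma=\tfrac{1}{3}\ln2\,,\qquad E=e^{\gamma s}\,.
\end{equation}
Since $R_{4/3}=2\ln2-3\ln\overline{f}$ and $e^{\Delta/7}\geq1+\Delta/7$, it suffices to show that
\begin{equation}
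\Omega=E\,(1+\Delta/7)-\overline{f}>0
\end{equation}
in all other cases.

Let $q_{4}$ and $q_{6}$ be the Hermite polynomials of $f$ with nodes $(-1,0,0,1,1)$ and $(-1,0,0,0,0,1,1)$. The fifth and seventh derivatives of $f$ are negative for $g>-1$. The node polynomials $(g+1)g^{2}(g-1)^{2}$ and $(g+1)g^{4}(g-1)^{2}$ are nonnegative there. The remainder formula therefore gives $f\leq q_{4}$ and $f\leq q_{6}$ for $g\geq-1$. Explicitly,
\begin{equation}
q_{4}=1+\tfrac{4}{3}g+b_{2}g^{2}+b_{3}g^{3}+b_{4}g^{4}\,,\qquad
q_{6}=1+\tfrac{4}{3}g+\tfrac{2}{9}g^{2}-\tfrac{4}{81}g^{3}+c_{4}g^{4}+c_{5}g^{5}+c_{6}g^{6}\,,
\end{equation}
where
\begin{align}
b_{2}&=\tfrac{17\theta-20}{6}\approx0.236443\,, & b_{3}&=\theta-\tfrac{4}{3}\approx-0.073412\,, & b_{4}&=\tfrac{14-11\theta}{6}\approx0.023478\,,\nonumber\\
c_{4}&=\tfrac{29\theta}{6}-\tfrac{491}{81}\approx0.027890\,, & c_{5}&=\theta-\tfrac{104}{81}\approx-0.024030\,, & c_{6}&=\tfrac{392}{81}-\tfrac{23\theta}{6}\approx0.009809\,.
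\end{align}

{\it The range $1\leq s\leq3$.} Here $w\geq0$ by (\ref{neg}). Using $q_{4}$ and (\ref{mom}), we get
\begin{equation}
\Omega\geq\bigl(E-1-b_{2}s-b_{4}s^{2}\bigr)+\tfrac{1}{7}\bigl[(E-0.658)\,m-3(E-1.027)\,w\bigr]\,.
\end{equation}
The first term vanishes at $s=1$, where its derivative is $\gamma\theta-b_{2}-2b_{4}>0.007$. It is convex, since $\gamma^{2}>2b_{4}$. So it is positive for $s>1$. By (\ref{cons}), we have $3w\leq m\sqrt{3/s}$. The second term thus vanishes for $m=0$, and it is positive for $m>0$ provided that
\begin{equation}
\frac{E-1.027}{E-0.658}<\sqrt{s/3}\,.
\end{equation}
The left-hand side increases with $E$. For $s\leq7/4$, we have $E<3/2$, so it is below $0.57<\sqrt{1/3}$. For $s\geq7/4$, we have $E\leq2$, so it is below $0.73<\sqrt{7/12}$. Hence $\Omega>0$ unless $s=1$ and $m=0$.

{\it The range $0<s<1$.} Using $q_{6}$ and (\ref{mom}), we get
\begin{equation}
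\Omega\geq h+Am-Bw-0.471\,w^{2}\,, \label{om6}
\end{equation}
with
\begin{equation}
h=E-1-\tfrac{2}{9}s-c_{4}s^{2}-c_{6}s^{3}\,,\qquad
A=\tfrac{1}{7}E-4c_{4}-12c_{6}s\,,\qquad
B=\tfrac{3}{7}E-\tfrac{8}{27}+20c_{5}s\,.
\end{equation}
Convexity of $E$ gives $1+0.231s\leq E\leq1+0.26s$, whence
\begin{equation}
A\geq0.03\,(1-3s)\,,\qquad 0.13\,(1-3s)\leq B\leq0.133-0.369s\,. \label{ab}
\end{equation}
Write $h=\sum_{j\geq1}h_{j}s^{j}$. Then $h_{1}\approx0.008827$, $h_{2}\approx-0.001198$, and $h_{j}=\gamma^{j}/j!$ for $j\geq4$, with $\sum_{j\geq4}(j-3)h_{j}<0.0002$. Since $h$ vanishes at $s=1$, we have $h=\sum_{j}h_{j}(s^{j}-s^{3})$. For $j\geq4$, we use $s^{3}-s^{j}\leq(j-3)s^{3}(1-s)$ and obtain
\begin{equation}
h\geq s(1-s)\bigl(h_{1}+(h_{1}+h_{2})s-0.0002s^{2}\bigr)\geq s(1-s)(0.0088+0.0074s)\,. \label{hh}
\end{equation}
We insert (\ref{ab}) and (\ref{hh}) into (\ref{om6}) in three cases.

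(i) Let $s\leq1/3$, so that $A,B\geq0$. With $\zeta=\sqrt{s/3}\leq1/3$, we have $|w|\leq\zeta^{3}$ and
\begin{equation}
\Omega/\zeta^{2}\geq\bigl(0.0264-0.0126\zeta^{2}-0.1998\zeta^{4}\bigr)-\bigl(0.133\zeta-1.107\zeta^{3}+0.471\zeta^{4}\bigr)\,.
\end{equation}
The first bracket exceeds $0.022$. The second is at most $0.133\zeta-0.95\zeta^{3}$, whose maximum over $\zeta\geq0$ is below $0.02$.

(ii) Let $s>1/3$ and $w\leq0$. By (\ref{cons}), we have $4m+8|w|\leq(1-s)^{2}$. Hence $0.03m+0.13|w|\leq0.01625(1-s)^{2}$. Since $1-s<2/3$, we also have $0.471w^{2}\leq0.005(1-s)^{3}$. Thus,
\begin{align}
\frac{\Omega}{1-s}&\geq s(0.0088+0.0074s)-0.01625(3s-1)(1-s)-0.005(1-s)^{2}\nonumber\\
&=0.05115s^{2}-0.0462s+0.01125\,.
\end{align}
This quadratic has negative discriminant, so it is positive.

(iii) Let $s>1/3$ and $w>0$. Using $m\leq2w+(1-s)^{2}/4$ and $w\leq(s/3)^{3/2}$, we find
\begin{equation}
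\Omega\geq h-0.0075(3s-1)(1-s)^{2}+w\bigl[0.189s-0.073-0.471(s/3)^{3/2}\bigr]\,.
\end{equation}
The square bracket is concave in $s$. It exceeds $-0.028$ at $s=1/3$ and is positive at $s=1$, so it is at least $-0.042(1-s)$. As $w\leq0.1925s$, the last term is at least $-0.0081s(1-s)$. Therefore,
\begin{equation}
\frac{\Omega}{1-s}\geq s(0.0007+0.0074s)-0.0075(3s-1)(1-s)=0.0299s^{2}-0.0293s+0.0075\,.
\end{equation}
The discriminant is again negative, and so $\Omega>0$. $\blacksquare$

R\'{e}nyi entropies of order $\alpha>1$ are not concave in general \cite{bbr}. Mixed states therefore require a separate argument.

\begin{lemma}\label{lem4}
The entropy $R_{4/3}$ is strictly concave on distributions with four outcomes.
\end{lemma}

{\bf Proof.} Order the numbers $\lambda_{j}=p_{j}^{1/3}$ decreasingly. For $i<j$, we have $\lambda_{j}(\lambda_{i}-\lambda_{j})\leq\lambda_{i}^{2}/4$. Lagrange's identity then gives
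\begin{equation}
\Phi_{4/3}\Phi_{2/3}-1=\sum_{i<j}\lambda_{i}^{2}\lambda_{j}^{2}(\lambda_{i}-\lambda_{j})^{2}\leq\frac{3}{16}\sum_{i}p_{i}^{2}<\frac{1}{3}\,. \label{lag}
\end{equation}
Consider an interior point of a segment of distributions with direction $\dot{p}\neq0$, and omit the outcomes whose probabilities vanish on the segment. Put $\alpha=4/3$ and $K=\sum_{j}p_{j}^{\alpha-2}\dot{p}_{j}^{2}>0$, so that $\ddot{\Phi}_{\alpha}=\alpha(\alpha-1)K$. Since $\sum_{j}\dot{p}_{j}=0$, we have $\dot{\Phi}_{\alpha}=\alpha\sum_{j}(p_{j}^{\alpha-1}-1/\Phi_{2-\alpha})\dot{p}_{j}$. The Cauchy--Schwarz inequality yields $\dot{\Phi}_{\alpha}^{2}\leq\alpha^{2}K(\Phi_{\alpha}-1/\Phi_{2-\alpha})$. Hence, by (\ref{lag}),
\begin{equation}
\Phi_{\alpha}\ddot{\Phi}_{\alpha}-\dot{\Phi}_{\alpha}^{2}\geq\alpha K\bigl(\alpha/\Phi_{2-\alpha}-\Phi_{\alpha}\bigr)>0\,.
\end{equation}
So $R_{4/3}=-3\ln\Phi_{4/3}$ is strictly concave along the segment. $\blacksquare$

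\begin{theorem}\label{thm2}
For every two-qubit state $\bro$ and all $\alpha\in(0;4/3]$,
\begin{equation}
\sum_{k=1}^{5}R_{\alpha}(\cb_{k}|\bro)\geq7\ln2\,. \label{seven}
\end{equation}
Equality holds if and only if $\bro$ is one of the forty transversal states. For every $\alpha\geq3/2$, some pure state violates (\ref{seven}).
\end{theorem}

{\bf Proof.} Transversal states give equality for all $\alpha$. By monotonicity in $\alpha$, it is enough to prove the bound and the necessity of the condition for $\alpha=4/3$. For a pure state, we sum (\ref{r43}) and use (\ref{sum2}) and (\ref{sos}):
\begin{equation}
\sum_{k=1}^{5}R_{4/3}(\cb_{k}|\bro)\geq(10-3)\ln2-\frac{3}{7}\sum_{k=1}^{5}\Delta_{k}\geq7\ln2\,.
\end{equation}
In the case of equality, Lemma \ref{lem3} shows that each triple (\ref{five}) either vanishes or has a single nonzero entry $\pm1$. By (\ref{sum2}), exactly three triples are of the second kind. The state is then a joint eigenvector of three Pauli observables from different triples. These observables must commute, so the state is transversal.

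An impure state is a nontrivial mixture of distinct pure states. As the five distributions determine a state, the components differ in at least one of them. Lemma \ref{lem4} then makes (\ref{seven}) strict.

For the last claim, take the product state with $u=(0,0,1)$ and $v=(1,1,0)/\sqrt{2}$. Its entropic sum is $5\ln2+4R_{\alpha}(q)$, where $q_{\pm}=(1\pm1/\sqrt{2})/2$. For $\alpha\geq3/2$, we have
\begin{equation}
R_{\alpha}(q)\leq R_{3/2}(q)=-\ln\Bigl(\frac{5}{8}+\frac{\sqrt{2}}{16}\Bigr)<\frac{\ln2}{2}\,,
\end{equation}
so the sum is less than $7\ln2$. $\blacksquare$

The second factor of the last example is the intermediate state known from the problem of two qubit observables \cite{zbp13}. Since each entropy is at most $2\ln2$, Theorem \ref{thm2} also gives the tight bound $5\ln2$ for any four of the bases when $\alpha\leq4/3$.

Lemma \ref{lem3} also enlarges the range of orders in Theorem 1 of Ref. \cite{rast}. With $y=z=0$, it says that the binary distribution $(1\pm x)/2$ has $R_{4/3}\geq(1-x^{2})\ln2$, with equality only for $x\in\{0,\pm1\}$. Summing over the components of the Bloch vector of a qubit, we obtain
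\begin{equation}
\sum_{i=1}^{3}R_{\alpha}(\bsg_{i}|\bro)\geq\bigl(4-2\,\Tr(\bro^{2})\bigr)\ln2\geq2\ln2\,,\qquad\alpha\in(0;4/3]\,.
\end{equation}
The value $2\ln2$ is reached only with the six Pauli eigenstates.

\section{Tight bound for any number of qubits}\label{sec6}

A stabilizer basis of $n$ qubits is the joint eigenbasis of a maximal commuting set of Pauli strings, and its vectors are called stabilizer states. Let $\mathcal{S}_{n}$ be the set of all such bases. For $n=1$, it consists of the three Pauli eigenbases. We use three standard facts \cite{ag04}. The Clifford group permutes $\mathcal{S}_{n}$ and acts transitively on the nontrivial strings. A Pauli measurement takes stabilizer states to stabilizer states. A stabilizer state measured in a stabilizer basis gives a distribution uniform on its support.

The proof below draws a random basis by first drawing a random Pauli string. This recursion was used for the Fisher information in Ref. \cite{liliu}.

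\begin{theorem}\label{thm3}
For every state $\bro$ of $n$ qubits and all $\alpha\in(0;1]$,
\begin{equation}
\frac{1}{|\mathcal{S}_{n}|}\sum_{\cb\in\mathcal{S}_{n}}R_{\alpha}(\cb|\bro)\geq\Bigl(n-\sum_{k=1}^{n}\frac{1}{2^{k}+1}\Bigr)\ln2\,. \label{nq}
\end{equation}
Equality holds if and only if $\bro$ is a pure stabilizer state.
\end{theorem}

{\bf Proof.} By monotonicity in $\alpha$ and the third fact above, it suffices to take $\alpha=1$. Let $\Lambda_{n}(\bro)$ be the average of $n-R_{1}(\cb|\bro)/\ln2$ over $\mathcal{S}_{n}$, with $\Lambda_{0}=0$. Put $C_{n}=\sum_{k=1}^{n}(2^{k}+1)^{-1}$. We prove $\Lambda_{n}\leq C_{n}$, with the stated cases of equality, by induction.

Choose $\cb$ uniformly, and then choose uniformly one of the $2^{n}-1$ nontrivial strings $P$ diagonal in it. By transitivity, $P$ is uniform among all $4^{n}-1$ nontrivial strings. Given $P$, the basis is uniform among those that diagonalize $P$. Fix a Clifford unitary taking $P$ to $\bsg_{3}$ on the first qubit. It turns these bases into the products of $\{|0\rangle,|1\rangle\}$ with all the elements of $\mathcal{S}_{n-1}$. Let $x_{P}=\Tr(P\bro)$, and let $\bro_{P}^{\pm}$ be the state of the other $n-1$ qubits after the outcome $\pm1$. The chain rule gives
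\begin{equation}
\Lambda_{n}(\bro)=\frac{1}{4^{n}-1}\sum_{P}\Bigl(\delta(x_{P})+\sum_{\pm}\frac{1\pm x_{P}}{2}\,\Lambda_{n-1}(\bro_{P}^{\pm})\Bigr)\,,
\end{equation}
where outcomes of zero probability are omitted. We have $\sum_{P}x_{P}^{2}=2^{n}\,\Tr(\bro^{2})-1$. By (\ref{del}) and the induction hypothesis,
\begin{equation}
\Lambda_{n}(\bro)\leq\frac{2^{n}\,\Tr(\bro^{2})-1}{4^{n}-1}+C_{n-1}\leq C_{n}\,.
\end{equation}
Equality requires a pure state with all $x_{P}\in\{0,\pm1\}$. Such a state is a joint eigenvector of $2^{n}-1$ nontrivial strings, so it is a stabilizer state. Conversely, a stabilizer state has all $x_{P}\in\{0,\pm1\}$, and every $\bro_{P}^{\pm}$ is again a stabilizer state. Each step is then an equality. $\blacksquare$

For $n=1$, the right-hand side of (\ref{nq}) is $(2/3)\ln2$, and we recover Theorem 1 of Ref. \cite{rast} with its conditions for equality. As $n$ grows, the largest average deficit $C_{n}$ increases to about $0.7645$ bits.

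\section{Conclusions}\label{sec7}

We have determined the optimal uncertainty bound for a complete set of mutually unbiased bases in dimension four. It equals $7\ln2$ for all R\'{e}nyi orders $\alpha\in(0;4/3]$ and is reached only with the forty transversal states. For $\alpha\in(0;1]$, the optimal bound was found for arbitrary weights. The step beyond the sum of squared probabilities is the identity (\ref{sos}). We also showed that, for any number of qubits and $\alpha\in(0;1]$, the entropy averaged over stabilizer bases is minimized exactly by stabilizer states.

Three questions are left open. The largest order for which (\ref{seven}) holds is located only between $4/3$ and $3/2$. We have not obtained a two-qubit counterpart of the tight upper bound of Ref. \cite{rast}. Finally, Lemma \ref{lem1} is specific to two qubits, so it does not give the optimal constant for complete sets of mutually unbiased bases of three or more qubits.

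\begin{thebibliography}{99}
\bibitem{deutsch} D. Deutsch, Phys. Rev. Lett. {\bf 50}, 631 (1983).
\bibitem{maass} H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. {\bf 60}, 1103 (1988).
\bibitem{cbtw} P. J. Coles, M. Berta, M. Tomamichel, and S. Wehner, Rev. Mod. Phys. {\bf 89}, 015002 (2017).
\bibitem{jsan93} J. S\'{a}nchez, Phys. Lett. A {\bf 173}, 233 (1993).
\bibitem{rast} A. E. Rastegin, {\it Uncertainty and certainty relations for the Pauli observables in terms of the R\'{e}nyi entropies of order $\alpha\in(0;1]$}, arXiv:1308.5051.
\bibitem{ivan92} I. D. Ivanovi\'{c}, J. Phys. A {\bf 25}, L363 (1992).
\bibitem{jsan95} J. S\'{a}nchez-Ruiz, Phys. Lett. A {\bf 201}, 125 (1995).
\bibitem{molm09} S. Wu, S. Yu, and K. M{\o}lmer, Phys. Rev. A {\bf 79}, 022104 (2009).
\bibitem{rmm17} A. Riccardi, C. Macchiavello, and L. Maccone, {\it Tight entropic uncertainty relations for systems with dimension three to five}, arXiv:1701.04304.
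\bibitem{scac} S. Scacchetti, {\it Entropic uncertainty for three, four and five bases of the Brierley--Weigert--Bengtsson family in dimension four}, arXiv:2612.00039.
\bibitem{kzg} R. Kueng, H. Zhu, and D. Gross, {\it Distinguishing quantum states using Clifford orbits}, arXiv:1609.08595.
\bibitem{bwb} S. Brierley, S. Weigert, and I. Bengtsson, {\it All mutually unbiased bases in dimensions two to five}, arXiv:0907.4097.
\bibitem{havel} T. F. Havel and C. J. L. Doran, arXiv:quant-ph/0403136.
\bibitem{planat} M. Planat and M. Saniga, {\it On the Pauli graphs of $N$-qudits}, arXiv:quant-ph/0701211.
\bibitem{ss16} W. S{\l}omczy\'{n}ski and A. Szymusiak, Quantum Inf. Process. {\bf 15}, 565 (2016).
\bibitem{bbr} M. Ben-Bassat and J. Raviv, IEEE Trans. Inf. Theory {\bf 24}, 324 (1978).
\bibitem{zbp13} S. Zozor, G. M. Bosyk, and M. Portesi, {\it On a generalized entropic uncertainty relation in the case of the qubit}, arXiv:1306.0409.
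\bibitem{ag04} S. Aaronson and D. Gottesman, Phys. Rev. A {\bf 70}, 052328 (2004).
\bibitem{liliu} W. Li and J. Liu, {\it The exact information cost of randomized measurements in quantum metrology}, arXiv:2611.00599.
\end{thebibliography}

\end{document}
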